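\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\H{\mathbb{H}}
\def\R{\mathbb{R}}
\def\L{\mathcal{L}}

\begin{document}

\begin{center}{\Large\sc
The Aleksandrov-type maximum principle in the Heisenberg group via a
gradient estimate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of the sharp Aleksandrov-type maximum
principle of Balogh, Calogero and Krist\'aly for $H$-convex functions
$u$ in the Heisenberg group $\H^n$. The principle is obtained by
integrating a uniform bound for the horizontal derivatives of
$|u|^{2n}$. Apart from elementary real analysis, the only tool is
Brouwer's fixed point theorem. The proof gives an explicit constant,
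requires the domain to be only $H$-convex, and carries over to every
Carnot group.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

A convex function with zero boundary values cannot be very negative
near the boundary unless it has many supporting hyperplanes. This is
made quantitative by Aleksandrov's estimate: for a bounded open convex
set $\Omega\subset\R^n$ and a convex $u\in C(\overline\Omega)$
vanishing on $\partial\Omega$,
$$
|u(\xi_0)|^n\le C_n\,{\rm dist}(\xi_0,\partial\Omega)\,
{\rm diam}(\Omega)^{n-1}\L^n(\partial u(\Omega)),\qquad
\forall\xi_0\in\Omega,
$$
see \cite[Theorem 1.4.2]{Gu}. In the Heisenberg group one considers
instead $H$-convex functions, which are convex only along horizontal
lines; see Danielli, Garofalo and Nhieu \cite{DGN} and Lu, Manfredi
and Stroffolini \cite{LMS}. Maximum principles for these functions
were found by Guti\'errez and Montanari \cite{GM} and by Garofalo and
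Tournier \cite{GT}, and the latter authors asked for a bound which
decays like a power of the distance to the boundary.

Balogh, Calogero and Krist\'aly \cite[Theorem 1.3]{BCK} settled the
question. On horizontally bounded, Euclidean convex domains
$\Omega\subset\H^n$ they proved that
\begin{equation}\label{alex}
|u(\xi_0)|^{2n}\le C_n\,{\rm dist}_H(\xi_0,\partial\Omega)\,
{\rm diam}_{HS}(\Omega)^{2n-1}\L^{2n}_{HS}(\partial_Hu(\Omega)),
\qquad\forall\xi_0\in\Omega,
\end{equation}
and they showed that in $\H^1$ the power of the distance is optimal.
(The notation is recalled in Section \ref{s2}.) Their proof starts
with a comparison lemma, which rests on the regularity theory of
$\partial_Hu$ and on a degree for set-valued maps. Comparison with
cone functions on an exhaustion of $\Omega$ then gives a weaker form
of \eqref{alex}, where the distance is measured inside the horizontal
plane of $\xi_0$. The true distance is recovered by a Harnack
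inequality and by a study of how nearby horizontal planes meet a
supporting hyperplane of $\Omega$. The comparison lemma was later
applied by Calogero and Pini \cite{CP2} to a horizontal Minty theorem,
but we know of no other proof of \eqref{alex}.

\subsection{Statements of main results}

Our purpose is to prove \eqref{alex} in a simpler way. The new point
is to estimate first a quantity in which the distance to the boundary
does not occur:
\begin{equation}\label{grad-intro}
|u(\xi)|^{2n-1}|q|\le \frac{2n}{\omega_{2n-1}}\,
{\rm diam}_{HS}(\Omega)^{2n-1}\L^{2n}_{HS}(\partial_Hu(\Omega)),
\qquad\forall\xi\in\Omega,\ q\in\partial_Hu(\xi).
\end{equation}
Here $\omega_k$ is the volume of the unit ball of $\R^k$. Inequality
\eqref{grad-intro} says that $|u|^{2n}$ has bounded horizontal
derivatives, and \eqref{alex} follows by integrating up to the
boundary. Since the path of integration may turn, it does not matter
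whether the nearest boundary point lies in the horizontal plane of
$\xi_0$. This removes the Harnack inequality, the geometry of
supporting hyperplanes, and the Euclidean convexity of $\Omega$.

To prove \eqref{grad-intro} we use a criterion for a vector to belong
to the range of $\partial_Hu$, see Lemma \ref{cover}. It follows from
one application of Brouwer's theorem, and it takes the place of the
set-valued degree, the cone functions and the exhaustion. As a
by-product, it gives the comparison principle
\cite[Theorem 1.1]{BCK}, with no convexity assumption on the larger
function.

\begin{theorem}[Comparison principle]\label{comparison}
Suppose that $u$ is a continuous $H$-convex function on an open,
horizontally bounded, $H$-convex set $\Omega\subset\H^n$, and that
$\Omega_0$ is an open set whose closure lies in $\Omega$. Then
$\partial_Hv(\Omega_0)\subset\partial_Hu(\Omega_0)$ for every function
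$v:\Omega\to\R$ such that $u<v$ in $\Omega_0$ and $u=v$ on
$\partial\Omega_0$.
\end{theorem}

The continuity of $u$ is no restriction here, because $H$-convex
functions on open $H$-convex subsets of $\H^n$ are locally Lipschitz
for $d_H$, see \cite{BR,Ri}. Our main result is the following one. As
convex sets are $H$-convex, it contains \cite[Theorem 1.3]{BCK}.

\begin{theorem}[Aleksandrov-type maximum principle]\label{main}
Suppose that $\Omega\subset\H^n$ is open, horizontally bounded and
$H$-convex, and that $u\in C(\overline\Omega)$ is $H$-convex in
$\Omega$ and vanishes on $\partial\Omega$. Then \eqref{alex} holds
with $C_n=12n^2/\omega_{2n-1}$. More generally, for all distinct
$\xi_0,\xi_1\in\overline\Omega$,
\begin{equation}\label{lip}
|u(\xi_0)|^{2n}-|u(\xi_1)|^{2n}\le C_n\,d_H(\xi_0,\xi_1)\,
{\rm diam}_{HS}(\Omega)^{2n-1}\L^{2n}_{HS}(\partial_Hu(\Omega)).
\end{equation}
\end{theorem}

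Section \ref{s2} contains the definitions and a smoothing lemma. The
range criterion and Theorem \ref{comparison} are proved in Section
\ref{s3}. In Section \ref{s4} we prove Theorem \ref{main} and explain
its extension to Carnot groups. No result of \cite{BCK} is used.

\section{Preliminaries}\label{s2}

We follow the conventions of \cite{BCK}. Thus
$\H^n=\mathbb C^n\times\R$ carries the product
$$
(z,t)\circ(z',t')=(z+z',\,t+t'+2\,{\rm Im}\langle z,z'\rangle),\qquad
\langle z,z'\rangle=\sum_{j=1}^n z_j\overline{z_j'},
$$
the gauge $N(z,t)=(|z|^4+t^2)^{1/4}$ and the metric
$d_H(\xi,\zeta)=N(\xi^{-1}\circ\zeta)$, to which ${\rm dist}_H$ and
${\rm diam}_H$ refer. We identify $\mathbb C^n$ with $\R^{2n}$, denote
the real inner product by a dot, and abbreviate $\xi\circ(h,0)$ to
$\xi\circ h$ for $h\in\R^{2n}$. Then
$$
(\xi\circ sh)\circ s'h=\xi\circ(s+s')h\quad(s,s'\in\R),\qquad
d_H(\xi,\xi\circ h)=|h|.
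$$
The {\it horizontal plane} of $\xi$ is
$H_\xi=\{\xi\circ h:h\in\R^{2n}\}$, and
$[\xi,\xi\circ h]=\{\xi\circ sh:0\le s\le1\}$ is a {\it horizontal
segment} of length $|h|$. It is also a Euclidean segment.

For an open set $\Omega\subset\H^n$ and $\xi\in\Omega$, put
$$\Omega^\xi=\{h\in\R^{2n}:\xi\circ h\in\Omega\},$$
an open neighborhood of $0$. The set $\Omega$ is {\it $H$-convex} if
it contains $[\xi,\xi\circ h]$ whenever $\xi\in\Omega$ and
$h\in\Omega^\xi$. A function $u$ on such a set is {\it $H$-convex} if
$s\mapsto u(\xi\circ sh)$ is convex on $[0,1]$ for all these $\xi$ and
$h$. The {\it horizontal normal mapping} of any $u:\Omega\to\R$ is
given by
$$
\partial_Hu(\xi)=\{p\in\R^{2n}:u(\xi\circ h)\ge u(\xi)+p\cdot h,\
\forall h\in\Omega^\xi\},\qquad
\partial_Hu(E)=\bigcup_{\xi\in E}\partial_Hu(\xi).
$$
Finally, with $\L^{2n}$ denoting Lebesgue outer measure,
$$
{\rm diam}_{HS}(\Omega)=\sup_{\xi\in\Omega}{\rm diam}_H(\Omega\cap H_\xi),
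\qquad
\L^{2n}_{HS}(\partial_Hu(\Omega))=
\sup_{\xi\in\Omega}\L^{2n}(\partial_Hu(\Omega\cap H_\xi)),
$$
and $\Omega$ is {\it horizontally bounded} if
${\rm diam}_{HS}(\Omega)<\infty$.

The next lemma is the usual mollification argument. The nonemptiness
of $\partial_Hu(\xi)$ is due to Calogero and Pini \cite{CP1}, and the
stability of horizontal subgradients under locally uniform convergence
appears in Magnani and Scienza \cite[Section 3]{MS}. We include a
direct proof.

\begin{lemma}\label{smooth}
Let $u$ be a continuous $H$-convex function on an open $H$-convex set
$\Omega$. There are continuous maps $G_k:\H^n\to\R^{2n}$,
$k\in\mathbb N$, with the following property. If
$\xi_k\to\xi\in\Omega$ along an infinite set of indices $k$, then
along these indices $G_k(\xi_k)$ is bounded and all its cluster points
lie in $\partial_Hu(\xi)$. In particular,
$\partial_Hu(\xi)\ne\emptyset$ for every $\xi\in\Omega$.
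\end{lemma}

{\it Proof.} Let $w_k=\max\{-k,\min\{u,k\}\}$ in $\Omega$ and $w_k=0$
elsewhere. Choose smooth functions $\rho_k\ge0$ of integral $1$,
supported in $\{N\le1/k\}$, and set
$$
u_k(\zeta)=\int\rho_k(\eta)\,w_k(\eta\circ\zeta)\,d\eta
=\int\rho_k(\eta\circ\zeta^{-1})\,w_k(\eta)\,d\eta .
$$
The second integral shows that $u_k$ is smooth. Let $G_k(\zeta)$ be
the gradient of $h\mapsto u_k(\zeta\circ h)$ at $h=0$. If $\zeta$
ranges over a compact set $K\subset\Omega$ and $k$ is large, the
points $\eta\circ\zeta$ in the first integral stay in a fixed compact
subset of $\Omega$, on which $w_k=u$. Hence $u_k\to u$ uniformly on
$K$. Moreover, for large $k$ the function $u_k$ is convex along the
horizontal segments in $K$, since
$\eta\circ(\zeta\circ sh)=(\eta\circ\zeta)\circ sh$.

Given $h\in\Omega^\xi$, let $K\subset\Omega$ be a compact neighborhood
of $[\xi,\xi\circ h]$. For large $k$ it contains
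$[\xi_k,\xi_k\circ h]$, so that
$$
G_k(\xi_k)\cdot h\le u_k(\xi_k\circ h)-u_k(\xi_k)\longrightarrow
u(\xi\circ h)-u(\xi).
$$
Thus every cluster point of $G_k(\xi_k)$ lies in $\partial_Hu(\xi)$.
Taking for $h$ small positive and negative multiples of the coordinate
vectors, we also see that $G_k(\xi_k)$ is bounded. \hfill$\square$

\section{Comparison principle}\label{s3}

For $\xi\in\Omega$ and $p\in\R^{2n}$ consider the set
$$
S(\xi,p)=\{h\in\Omega^\xi:u(\xi\circ h)\le u(\xi)+p\cdot h\},
$$
which contains $0$. In the Euclidean setting, if this set is compact,
one finds a point with subgradient $p$ by minimization. Here a
minimizer within $H_\xi$ does not suffice, since its own horizontal
plane is in general different from $H_\xi$. We use a fixed point
instead.

The following lemma is a form of \cite[Theorem 3.1]{BCK} without a
comparison function. The idea of arguing topologically on $H_\xi$,
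testing subgradients against the base point $\xi$, comes from that
paper. The cut-off is the device familiar from the proof of the
Leray--Schauder alternative, see \cite{GD}.

\begin{lemma}[Range criterion]\label{cover}
Let $u$ be a continuous $H$-convex function on an open $H$-convex set
$\Omega$. If $S(\xi,p)$ is compact, then
$p\in\partial_Hu(\xi\circ h)$ for some $h\in S(\xi,p)$.
\end{lemma}

{\it Proof.} Choose a continuous $\varphi:\R^{2n}\to[0,1]$, compactly
supported in $\Omega^\xi$, with $\varphi=1$ on $S(\xi,p)$. The map
$$h\mapsto\varphi(h)\bigl(h+p-G_k(\xi\circ h)\bigr)$$
is continuous and bounded on $\R^{2n}$. It therefore sends a large
closed ball into itself, and by Brouwer's theorem it has a fixed point
$h_k$. We have $\varphi(h_k)>0$, for otherwise $h_k=0$, whereas
$\varphi(0)=1$. By compactness of the support of $\varphi$ and by
Lemma \ref{smooth}, along a subsequence $h_k\to h\in\Omega^\xi$ and
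$G_k(\xi\circ h_k)\to q\in\partial_Hu(\xi\circ h)$. Then
$h=\varphi(h)(h+p-q)$. As before $\varphi(h)>0$, and so
\begin{equation}\label{fix}
p-q=\frac{1-\varphi(h)}{\varphi(h)}\,h .
\end{equation}
In particular $q\cdot h\le p\cdot h$. Since
$\xi=(\xi\circ h)\circ(-h)$, the relation
$q\in\partial_Hu(\xi\circ h)$ gives
$$u(\xi\circ h)\le u(\xi)+q\cdot h\le u(\xi)+p\cdot h .$$
Hence $h\in S(\xi,p)$. Consequently $\varphi(h)=1$, and $p=q$ by
\eqref{fix}. \hfill$\square$

\medskip

The next argument is not needed for Theorem \ref{main}.

\medskip

{\it Proof of Theorem \ref{comparison}.} Let $\xi\in\Omega_0$,
$p\in\partial_Hv(\xi)$ and $S=S(\xi,p)$. If
$\xi\circ h\in\partial\Omega_0$, then
$$u(\xi\circ h)=v(\xi\circ h)\ge v(\xi)+p\cdot h>u(\xi)+p\cdot h,$$
so $\xi\circ S$ does not meet $\partial\Omega_0$. By $H$-convexity,
$S$ is star-shaped about $0$, and it follows that
$\xi\circ S\subset\Omega_0$. Thus $S$ is a closed subset of the
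compact set $\{h:\xi\circ h\in\overline{\Omega_0}\}\subset\Omega^\xi$,
and Lemma \ref{cover} yields $p\in\partial_Hu(\Omega_0)$.
\hfill$\square$

\section{Aleksandrov-type maximum principle}\label{s4}

Throughout this section $\Omega$ and $u$ are as in Theorem \ref{main},
and $D={\rm diam}_{HS}(\Omega)$. Thus $|h|\le D$ whenever
$\xi\in\Omega$ and $h\in\Omega^\xi$. It follows that each point of
$\Omega$ lies on a horizontal segment which has its endpoints on
$\partial\Omega$ and is otherwise contained in $\Omega$. Convexity
along this segment shows that $u\le0$.

\subsection{Gradient estimate}

As in the classical proof of Aleksandrov's estimate
\cite[Theorem 1.4.2]{Gu}, we fit a solid cone into the range of the
normal mapping. There, and in \cite{BCK}, its apex is determined by a
nearest boundary point. We take as apex a subgradient of $u$ itself.

\begin{proposition}\label{grad}
For every $\xi\in\Omega$ and $q\in\partial_Hu(\xi)$,
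$$
|u(\xi)|^{2n-1}|q|\le\frac{2n}{\omega_{2n-1}}\,D^{2n-1}
\L^{2n}(\partial_Hu(\Omega\cap H_\xi)).
$$
\end{proposition}

{\it Proof.} We may assume that $a=-u(\xi)>0$ and $q\ne0$. The cone
$$
P=\{\theta q+(1-\theta)w:\ 0\le\theta<1,\ w\cdot q=0,\ |w|<a/D\}
$$
has volume $\frac1{2n}\,\omega_{2n-1}(a/D)^{2n-1}|q|$. By Lemma
\ref{cover}, it is therefore enough to show that $S(\xi,p)$ is compact
for every $p=\theta q+(1-\theta)w\in P$.

For $h\in\Omega^\xi$ we have $q\cdot h\le u(\xi\circ h)-u(\xi)\le a$,
and hence
$$p\cdot h\le b:=\theta a+(1-\theta)|w|D<a.$$
Thus $u(\xi\circ h)\le b-a<0$ for all $h$ in $S(\xi,p)$ and, by
continuity, in its closure. Since $u=0$ on $\partial\Omega$, this
closure is contained in $\Omega^\xi$. But $S(\xi,p)$ is bounded and
relatively closed in $\Omega^\xi$, so it is compact. \hfill$\square$

\subsection{Maximum principle in $H$-convex domains}

{\it Proof of Theorem \ref{main}.} We may assume that
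$$
L=\frac{4n^2}{\omega_{2n-1}}\,D^{2n-1}\L^{2n}_{HS}(\partial_Hu(\Omega))
$$
is finite.

{\bf Step 1.} Suppose that $\xi\circ sh\in\Omega$ for $0<s<1$. The
function $g(s)=u(\xi\circ sh)$ is convex and continuous on $[0,1]$,
hence absolutely continuous. Let $s\in(0,1)$ be a point of
differentiability, and pick $q\in\partial_Hu(\xi\circ sh)$ by Lemma
\ref{smooth}. Since $g(s+\sigma)\ge g(s)+\sigma\,q\cdot h$ for small
$|\sigma|$, we have $g'(s)=q\cdot h$. Proposition \ref{grad} now gives
$2n|g(s)|^{2n-1}|g'(s)|\le L|h|$, and by integration
\begin{equation}\label{segment}
|u(\xi)|^{2n}-|u(\xi\circ h)|^{2n}\le L|h| .
\end{equation}

{\bf Step 2.} We join $\xi_0$ to $\xi_1$ by the standard commutator
path, which also underlies the Harnack inequalities of \cite{GM,BCK}.
Write $\xi_0^{-1}\circ\xi_1=(z,t)$, choose $e\in\mathbb C^n$ with
$|e|=\frac12\sqrt{|t|}$, and let $f=-i\,{\rm sgn}(t)\,e$. Then
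$4\,{\rm Im}\langle e,f\rangle=t$, so that
$$\xi_1=\xi_0\circ z\circ e\circ f\circ(-e)\circ(-f).$$
This is a path of five horizontal segments, of total length
$|z|+2\sqrt{|t|}\le3\,d_H(\xi_0,\xi_1)$. Follow it from $\xi_0$ and
stop at its first point on $\partial\Omega$, or at $\xi_1$ if there is
none. Until it stops the path lies in $\Omega$, and at the stopping
point $|u|\le|u(\xi_1)|$. Adding \eqref{segment} over the segments
traversed, we obtain
$$|u(\xi_0)|^{2n}-|u(\xi_1)|^{2n}\le3L\,d_H(\xi_0,\xi_1),$$
which is \eqref{lip}. Taking the infimum over
$\xi_1\in\partial\Omega$ gives \eqref{alex}. \hfill$\square$

\begin{remark}\rm
The extension to Carnot groups was left for future work in \cite{BCK},
where the construction of cone functions is named as an obstacle. Let
$\mathbb G$ be a Carnot group with first layer $V_1\cong\R^m$,
$m\ge2$, and with a homogeneous norm $N$. Read $\xi\circ h$ as
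$\xi\circ\exp h$ for $h\in V_1$, and put
$D=\sup\{|h|:\xi\in\Omega,\ h\in\Omega^\xi\}$, assumed to be finite.
Lemmas \ref{smooth} and \ref{cover}, Proposition \ref{grad} and Step 1
do not use the explicit group law, and they hold word for word with
$m$ in place of $2n$. The path in Step 2 is supplied by
\cite[Lemma 1.40]{FS}: there is a constant $c$ such that every
$\eta\in\mathbb G$ is a finite product
$\exp h_1\circ\cdots\circ\exp h_r$ with $h_j\in V_1$ and
$\sum_j|h_j|\le c\,N(\eta)$. Therefore
$$
|u(\xi_0)|^m\le\frac{c\,m^2}{\omega_{m-1}}\,
{\rm dist}_H(\xi_0,\partial\Omega)\,D^{m-1}
\L^m_{HS}(\partial_Hu(\Omega)),\qquad\forall\xi_0\in\Omega .
$$
\end{remark}

\end{document}
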